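# A SHORT PROOF OF THE DATA TILTING THEOREM FOR HIGH QUANTILES

Claude

*Autonomous unpublished manuscript*

Peng and Qi constructed confidence regions for a high quantile of a heavy tailed distribution by tilting the data, and proved a chi-squared limit for the resulting statistic. We give a short proof of their theorem, including the bounds on the Lagrange multipliers, without solving the multiplier equations. The proof applies to the global minimum defining the statistic and removes one growth condition. We also show that the confidence region is an interval.

**1. Introduction.** A quantile near or beyond the largest observation has to be estimated by extrapolating a fitted tail. Peng and Qi [10] studied three ways of attaching a confidence region to such an estimate, and recommended the one based on the data tilting method of Hall and Yao [7]. Their main result, Theorem 4 of [10], says that the Lagrange equations of the tilting problem have a solution within explicit bounds, and that the statistic computed from it is asymptotically $\chi^2(1)$. Chan, Deng, Peng and Xia [2] applied data tilting to GARCH models, and the book [11] surveys the field.

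The proof in [10] solves two coupled nonlinear equations. It inverts an exponentially tilted mean to express the second multiplier through the first, and expands the inverse uniformly over a shrinking range. It then locates a root of the remaining equation, estimates that root again more sharply, and expands the statistic. It also imports limit theorems for the quantile estimator, the Hill estimator and the second moment of the log-excesses. We know of no shorter proof, although we have not had access to the full texts of [2] and [11].

In this paper we reverse the order of the argument. A minimizing weight vector exists by compactness. The Cauchy–Schwarz inequality shows that the constraint is nearly a hyperplane, and one convexity inequality shows that the statistic is nearly the squared distance to that hyperplane. The multipliers come last: they exist by Lagrange's rule, and the triangle inequality bounds them. From extreme value theory we need only Rényi's representation and two textbook facts on regular variation.

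The general ideas are not new. Reading a likelihood ratio as a squared distance goes back to Chernoff [3]. Linearizing a smooth functional over a convex set of weights is familiar from empirical likelihood; see Hall and La Scala [6] and Owen [8, 9]. Closest in spirit is the treatment of divergence neighborhoods by Duchi, Glynn and Namkoong [5]. Affine trial weights, which we use for the upper bound, appear in Euclidean likelihood [9] and recently in Ram and Ramdas [12]. These works concern a fixed functional, whereas ours changes with $n$ and has a random threshold. We use none of their results.

Section 2 describes the method, states the results and compares them with Theorem 4 of [10]. The proofs are in the Appendix. Theorems 1–3 of [10], which concern the other two methods, are neither used nor reproved.

**2. Methodology and main results.** Consider an i.i.d. sample $X_1,\dots,X_n$ from $F$, with order statistics $X_{n,1}\le\dots\le X_{n,n}$. Write $U$ for the left-continuous inverse of $1/(1-F)$. The quantile of interest is $x_{p,0}=U(1/p_n)$, where $p_n\to0$. We assume that, for some $\gamma>0$ and $\rho<0$,

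$$\lim_{t\to\infty}\frac{U(tx)/U(t)-x^{1/\gamma}}{A(t)}=x^{1/\gamma}\,\frac{x^\rho-1}{\rho}\qquad\text{for all }x>0,\tag{1}$$

where, as usual, $A$ tends to zero and is ultimately of one sign. The number $k=k(n)$ of upper order statistics satisfies

$$k\to\infty,\qquad k/n\to0,\qquad \sqrt k\,A(n/k)\to0,\qquad np_n=O(k).\tag{2}$$

Put

$$T=X_{n,n-k},\qquad \delta_i=I(X_i>T),\qquad \ell=\log\frac{k}{np_n},\qquad \sigma=\sqrt{1+\ell^2}.$$

For weights $q_i\ge0$ with $\sum q_i\delta_i>0$, the weighted Hill estimator is

$$\hat\gamma(q)=\frac{\sum q_i\delta_i}{\sum q_i\delta_i\log(X_i/T)}.$$

The data tilting statistic at a candidate value $x_p>0$ is

$$L(x_p)=\min_q\ 2n\sum_{i=1}^n q_i\log(nq_i),\tag{3}$$

where the minimum, infinite if there is no feasible $q$, is subject to

$$\sum_{i=1}^n q_i=1,\qquad \hat\gamma(q)\log\frac{x_p}{T}=\log\frac{\sum q_i\delta_i}{p_n}.\tag{4}$$

Peng and Qi work with weights of the form

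$$q_i=\frac1n\exp\left\{-1-\lambda_1+\lambda_2\delta_i\left(\frac{\log(x_p/T)}{A_2}-\frac1{A_1}-\frac{A_1\log(X_i/T)\log(x_p/T)}{A_2^2}\right)\right\},\tag{5}$$

where

$$A_1=1-\frac{n-k}{n}e^{-1-\lambda_1},\qquad A_2=A_1\frac{\log(x_p/T)}{\log(A_1/p_n)}.$$

Substituting (5) in (4) gives the *multiplier equations* for $(\lambda_1,\lambda_2)$, numbered (11) in [10]. In $A_1$ the letter $k$ stands for the number of exceedances $\sum\delta_i$. The two agree unless there is a tie at $T$, a case which [10] tacitly excludes and which we cover at the end of the proof.

THEOREM 1. *Assume* (1) *and* (2), *and take $x_p=x_{p,0}$. With probability tending to one, the multiplier equations have a solution $(\hat\lambda_1,\hat\lambda_2)$ whose weights* (5) *attain the minimum in* (3). *Moreover,*

$$L(x_{p,0})\xrightarrow{d}\chi^2(1)$$

*and*

$$e^{-1-\hat\lambda_1}-1=O_p\Big(\frac{\sqrt k}{n}\Big),\qquad \hat\lambda_2=O_p\Big(\frac{\sqrt k}{n\sigma}\Big).\tag{6}$$

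*In particular, if $\ell\to\infty$, then with probability tending to one this solution satisfies*

$$|e^{-1-\lambda_1}-1|\le\frac{\sqrt{k\ell}}{n-k},\qquad |\lambda_2|\le k^{-1/4}\,\frac{k/n}{\ell}.\tag{7}$$

REMARK 1. The inequalities (7) are the bounds (12), after exponentiation, and (13) in Theorem 4 of [10]. That theorem evaluates $L$ at a solution of the multiplier equations. Theorem 1 shows in addition that this value is the global minimum. The further assumption $\ell/\sqrt k\to0$ of [10] is not needed.

The hypothesis printed in [10] is $np_n=O(k)$, but the proofs there use $\ell\to\infty$, that is, $np_n=o(k)$; see, for example, display (20) of that paper. Theorem 1 gives the existence of the solution and the chi-squared limit under the printed hypothesis. The next result shows that (7) is false in that generality, so the condition $\ell\to\infty$ attached to it is a correction to the statement. It plays no part in the proof of Theorem 1.

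PROPOSITION 1. *Assume* (1), (2) *and $\ell\to\ell_0\in(0,\infty)$. The probability that the multiplier equations at $x_{p,0}$ have a solution satisfying* (7) *has upper limit at most $P\{\chi^2(1)\le\ell_0(1+\ell_0^2)\}<1$.*

By Theorem 1, the region $I_\alpha^t=\{x_p:L(x_p)\le c_\alpha\}$, where $P\{\chi^2(1)\le c_\alpha\}=\alpha$, covers $x_{p,0}$ with probability tending to $\alpha$.

REMARK 2. Section 3.1 of [10] leaves open whether $I_\alpha^t$ is an interval. With $L$ defined by (3), it is, by an argument standard in empirical likelihood [6]. The minimum in (3) is attained whenever it is finite (see Step 4 below). Hence $I^t_\alpha$ is the image of the convex set

$$\Big\{q:\ q_i\ge0,\ \sum q_i=1,\ \sum q_i\delta_i>0,\ 2n\sum q_i\log(nq_i)\le c_\alpha\Big\}$$

under the continuous map $q\mapsto T(\sum q_i\delta_i/p_n)^{1/\hat\gamma(q)}$, and so is connected.

## APPENDIX: PROOFS OF THEOREM 1 AND PROPOSITION 1

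We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product on $\mathbb R^n$. Statements about the sample are understood to hold with probability tending to one.

PROOF OF THEOREM 1. *Step 1: The sample.* Put

$$Z_i=\gamma\log\frac{X_{n,n-i+1}}{T}\quad(1\le i\le k),\qquad y=\gamma\log\frac{x_{p,0}}{T}.$$

Let $\bar Z=k^{-1}\sum Z_i$ and $S^2=k^{-1}\sum(Z_i-\bar Z)^2$. We claim that

$$\sqrt k\,(\bar Z-1,\ \ell-y)\xrightarrow{d}N(0,I_2),\qquad S^2\xrightarrow{p}1,\qquad \max_i Z_i=O_p(\log k).\tag{8}$$

Let $f(t)=\gamma\log U(t)-\log t$. By (1), $\{f(tx)-f(t)\}/\{\gamma A(t)\}\to(x^\rho-1)/\rho$. Since $\rho<0$, this implies that $f(\infty)$ is finite and that $r(t)=|f(\infty)-f(t)|\sim|\gamma A(t)/\rho|$ is regularly varying with index $\rho$ ([4], Theorem B.2.2). For such a function, $r(tx)/r(t)\to x^\rho$ uniformly in $x\ge\kappa$, for any $\kappa>0$ ([1], Theorem 1.5.2). Choose $\kappa\in(0,1)$ with $1/p_n\ge\kappa n/k$. By (2), the oscillation of $f$ on $[\kappa n/k,\infty)$ is then $o(k^{-1/2})$.

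By Rényi's representation [13] we may take $X_{n,n-i+1}=U(\exp\sum_{j=i}^nE_j/j)$, with $E_j$ independent standard exponentials. Put $W=\sum_{j=k+1}^nE_j/j$ and $Z_i^*=\sum_{j=i}^kE_j/j$. The $Z_i^*$ are distributed as an ordered sample of $k$ standard exponentials and are independent of $W$. Lyapunov's theorem gives $\sqrt k\{W-\log(n/k)\}\xrightarrow{d}N(0,1)$. In particular $e^W\ge\kappa n/k$, so

$$\max_i|Z_i-Z_i^*|=o_p(k^{-1/2}),\qquad \ell-y=W-\log(n/k)+o_p(k^{-1/2}).$$

Thus (8) follows from the corresponding facts for an exponential sample.

The limit law of $\sqrt k(\ell-y)$ is continuous, so $P(y=0)\to0$. Taking the inner product of the vector in (8) with the nonrandom unit vector $(\ell,1)/\sigma$, and arguing along convergent subsequences of the latter, we get

$$\xi:=\frac{\sqrt k}{\sigma}(\ell\bar Z-y)\xrightarrow{d}N(0,1).\tag{9}$$

*Step 2: The constraint is nearly linear.* Suppose for now that $\sum\delta_i=k$, and label the observations in decreasing order, so that $\delta_i=I(i\le k)$. Write $nq_i=1+u_i$, where $u$ ranges over the simplex $\Delta=\{u:u_i\ge-1,\ \sum u_i=0\}$. The objective in (3) becomes

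$$H(u)=\sum_{i=1}^n\varphi(u_i),\qquad \varphi(x)=2\{(1+x)\log(1+x)-x\}.$$

Define

$$a=1+\frac1k\sum_{i\le k}u_i,\qquad m=\bar Z+\frac1{ka}\sum_{i\le k}u_i(Z_i-\bar Z).$$

Then $\sum q_i\delta_i=ka/n$, and $m=\gamma/\hat\gamma(q)$ is the $q$-weighted mean of $Z_1,\dots,Z_k$. The second constraint in (4) reads $m(\ell+\log a)=y$, that is,

$$G(u):=\xi+\frac{\sqrt k}{\sigma}\{\ell(m-\bar Z)+m\log a\}=0.\tag{10}$$

Define $g\in\mathbb R^n$ by

$$g_i=\frac{\delta_i\{\ell(Z_i-\bar Z)+1\}-k/n}{\sigma\sqrt k}.$$

Then $\sum g_i=0$ and, by (8),

$$\|g\|^2=\frac{\ell^2S^2+1-k/n}{\sigma^2}\xrightarrow{p}1,\qquad \max_i|g_i|\xrightarrow{p}0.\tag{11}$$

Let $u\in\Delta$ be any random vector with $\|u\|=O_p(1)$. The Cauchy–Schwarz inequality gives

$$|a-1|\le\|u\|/\sqrt k,\qquad a|m-\bar Z|\le S\|u\|/\sqrt k,$$

so $a-1$, $m-\bar Z$ and $m-1$ are all $O_p(k^{-1/2})$. As $\sigma\ge\max(1,|\ell|)$, it follows that

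$$G(u)-\xi-\langle g,u\rangle=\frac{\sqrt k}{\sigma}\{\ell(1-a)(m-\bar Z)+m\log a-(a-1)\}=o_p(1).\tag{12}$$

*Step 3: A feasible point.* By (11), the segment $\{tg:|t+\xi|\le1\}$ lies in the relative interior of $\Delta$. By (12), $G$ equals $-1+o_p(1)$ at one end and $1+o_p(1)$ at the other. So $G(v)=0$ at some point $v=\tau g$ of the segment, and (12) then gives $\tau=-\xi+o_p(1)$. Since $\max|v_i|=o_p(1)$, while $\varphi(x)\sim x^2$ and $\varphi'(x)\sim2x$ as $x\to0$,

$$H(v)=\xi^2+o_p(1),\qquad \|\nabla H(v)-2\tau g\|=o_p(1).\tag{13}$$

*Step 4: This point is nearly optimal.* On the feasible set we have $m\ge Z_k>0$, so $\log a=y/m-\ell$ is bounded. The feasible set is therefore compact, and $H$ has a minimizer $\hat u$ on it.

Because $\varphi''(x)=2/(1+x)$, Taylor's formula gives, for $u,w\in\Delta$ with all $w_i>-1$,

$$H(u)-H(w)\ge\langle\nabla H(w),u-w\rangle+\frac{\|u-w\|^2}{1+\|u\|+\|w\|}.\tag{14}$$

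With $w=0$ this yields $\|\hat u\|\le1+H(\hat u)\le1+H(v)=O_p(1)$. Thus (12) applies to both $\hat u$ and $v$, and subtraction gives $\langle g,\hat u-v\rangle=o_p(1)$. Now take $w=v$ in (14) and use (13):

$$0\ge H(\hat u)-H(v)\ge o_p(1)+\frac{\|\hat u-v\|^2}{1+\|\hat u\|+\|v\|}.$$

Hence both $H(\hat u)-H(v)$ and $\|\hat u-v\|$ are $o_p(1)$. Therefore $\max|\hat u_i|=o_p(1)$ and

$$L(x_{p,0})=H(\hat u)=\xi^2+o_p(1)\xrightarrow{d}\chi^2(1).$$

*Step 5: The multipliers.* Evaluate $q$, $a$ and $m$ at $\hat u$. All the weights are positive by Step 4. The gradient in $q$ of the constraint function $\log(\sum q_i\delta_i/p_n)-y/m$ has coordinates

$$h_i=\frac{n\,\delta_i\{y(Z_i-m)+m^2\}}{kam^2}.$$

By (8) and the bounds of Step 2,

$$\|h\|^2=\frac{n^2}{ka^2m^4}\Big[y^2S^2+\{y(\bar Z-m)+m^2\}^2\Big]=\frac{n^2\sigma^2}{k}\{1+o_p(1)\}.$$

The vector $h$ is nonzero and vanishes for $i>k$, so it is linearly independent of $(1,\dots,1)$. Lagrange's rule provides $\hat\lambda_1,\hat\lambda_2$ such that

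$$\log(nq_i)=-1-\hat\lambda_1-\hat\lambda_2h_i,\qquad 1\le i\le n.\tag{15}$$

Summing the weights over $i>k$ shows that $A_1=ka/n$, or equivalently

$$(n-k)(1-e^{-1-\hat\lambda_1})=k(a-1).\tag{16}$$

Since $y\ne0$, the constraint gives $A_2=A_1m/\gamma$. With these values (15) is exactly (5), so $(\hat\lambda_1,\hat\lambda_2)$ solves the multiplier equations.

The first estimate in (6) follows from (16) and $a-1=O_p(k^{-1/2})$. The second follows from (15) and the triangle inequality:

$$|\hat\lambda_2|\,\|h\|\le\sqrt n\,|1+\hat\lambda_1|+\Big\{\sum_{i=1}^n\log^2(1+\hat u_i)\Big\}^{1/2}=O_p(1).$$

When $\ell\to\infty$, the bounds in (7) exceed the rates in (6) by factors of at least $\sqrt\ell$ and $k^{1/4}$, respectively. This proves (7).

Finally, allow ties, and let $N=\sum\delta_i$. By Step 1, $Z_i=0$ forces $Z_i^*\le\varepsilon_n$ for a nonrandom $\varepsilon_n=o(k^{-1/2})$. The expected number of such $Z_i^*$ is at most $k\varepsilon_n$, so $k-N=o_p(\sqrt k)$. Replacing $k$ by $N$ therefore changes $\bar Z$, $S^2$ and $\ell$ by $o_p(k^{-1/2})$ and preserves (8) and (9). Steps 2–5, with $N$ in place of $k$, give the chi-squared limit and (6), and hence (7). $\square$

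PROOF OF PROPOSITION 1. We keep the notation above, treat ties in the same way, and work on the event that a solution $(\lambda_1,\lambda_2)$ satisfying (7) exists. For its weights, (4) gives $A_1=ka/n$ and $A_2=A_1m/\gamma$, so (15) and (16) hold for this solution. By (7) and (16),

$$k(a-1)^2\le\ell,\qquad 1+\lambda_1=o(k^{-1/2}).$$

Hence $m=y/(\ell+\log a)=1+O_p(k^{-1/2})$. Put $\theta=-\lambda_2ny/(kam^2)$, so that (15) becomes

$$\log(1+u_i)=-1-\lambda_1+\theta(Z_i-m+m^2/y),\qquad i\le k.\tag{17}$$

The second bound in (7) gives $\theta=O_p(k^{-1/4})$, and so $\theta\max Z_i=o_p(1)$. Therefore

$$m-\bar Z=\frac{\sum_{i\le k}(Z_i-\bar Z)\{e^{\theta(Z_i-\bar Z)}-1\}}{\sum_{i\le k}e^{\theta(Z_i-\bar Z)}}=\theta\{1+o_p(1)\},$$

which improves the estimate to $\theta=O_p(k^{-1/2})$. The right side of (17) is then uniformly $O_p(k^{-1/2}\log k)$, and so differs from $u_i$ by $o_p(k^{-1/2})$. Averaging over $i\le k$ gives $a-1=\theta/\ell+o_p(k^{-1/2})$.

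Thus $m-\bar Z=\ell(a-1)+o_p(k^{-1/2})$, and (10) yields $\xi=-\sigma\sqrt k(a-1)+o_p(1)$. On our event, then, $\xi^2\le\ell_0(1+\ell_0^2)+o_p(1)$, and the proposition follows from (9). $\square$

## REFERENCES

[1] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge Univ. Press.

[2] Chan, N. H., Deng, S.-J., Peng, L. and Xia, Z. (2007). Interval estimation of value-at-risk based on GARCH models with heavy-tailed innovations. *J. Econometrics* **137** 556–576.

[3] Chernoff, H. (1954). On the distribution of the likelihood ratio. *Ann. Math. Statist.* **25** 573–578.

[4] de Haan, L. and Ferreira, A. (2006). *Extreme Value Theory: An Introduction*. Springer, New York.

[5] Duchi, J. C., Glynn, P. W. and Namkoong, H. (2021). Statistics of robust optimization: A generalized empirical likelihood approach. *Math. Oper. Res.* **46** 946–969. arXiv:1610.03425.

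[6] Hall, P. and La Scala, B. (1990). Methodology and algorithms of empirical likelihood. *Internat. Statist. Rev.* **58** 109–127.

[7] Hall, P. and Yao, Q. (2003). Data tilting for time series. *J. R. Stat. Soc. Ser. B* **65** 425–442.

[8] Owen, A. B. (1990). Empirical likelihood ratio confidence regions. *Ann. Statist.* **18** 90–120.

[9] Owen, A. B. (2001). *Empirical Likelihood*. Chapman and Hall/CRC, Boca Raton.

[10] Peng, L. and Qi, Y. (2006). Confidence regions for high quantiles of a heavy tailed distribution. *Ann. Statist.* **34** 1964–1986. arXiv:math/0611278.

[11] Peng, L. and Qi, Y. (2017). *Inference for Heavy-Tailed Data: Applications in Insurance and Finance*. Academic Press.

[12] Ram, A. and Ramdas, A. (2026). An asymptotic law of the iterated logarithm for $\mathrm{KL}_{\inf}$. arXiv:2602.05259.

[13] Rényi, A. (1953). On the theory of order statistics. *Acta Math. Acad. Sci. Hungar.* **4** 191–231.
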